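\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumerate,booktabs,natbib,geometry}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\id{\mathds{1}}
\def\d{\,\mathrm{d}}
\newcommand{\Xb}{\overline{\X}{}^{d}_{p}}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\ES}{\mathrm{ES}}
\DeclareMathOperator*{\argmin}{arg\,min}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Risk measures induced by efficient deductible contracts:\\ a correction and an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
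\maketitle

\begin{abstract}
The Expected Shortfall (ES) has been linked to insurance design by a theorem of Wang, Wang and Zitikis. It states that contracts with a deductible are efficient exactly when both parties use the same mixture of the mean and $\ES_p$, where $p$ is the probability that the loss does not exceed the deductible. We show that this statement is false for every $p\in(0,1)$ and every deductible. We prove the parts of it that are true, together with two corrected equivalences. The first keeps the original contracts and shows that the mixtures are only the smallest solutions. The second enlarges the set of contracts and characterizes the mixtures. Both rest on one short cancellation argument, and no representation theorem for risk measures is used.
\end{abstract}

\section{Introduction}

Since the work of \cite{A63}, deductibles have been central to the theory of optimal insurance. The usual approach fixes the preferences of the two parties and solves for the contract; \cite{CC20} survey the results for preferences given by risk measures.

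\cite{WWZ21} reversed the question and asked what the efficient contracts reveal about the risk measures.\footnote{All statements and numbers quoted from that paper refer to the arXiv text. We have not compared it with the journal version.} Their main result, Theorem 4.2, says that efficiency of deductible contracts forces both parties to use one mixture of the mean and the Expected Shortfall (ES). It belongs to a line of axiomatic work on ES. \cite{WZ21} characterize ES through additivity on risks that share a tail event, and \cite{HWWW21} obtain functions of ES and the mean from an aversion to such risks.

The aim of this paper is a simple proof of the insurance characterization. That aim cannot be met literally, because the theorem is false as stated (Proposition \ref{prop:counter}). Deductible contracts never share losses below the deductible, so they leave much of a risk measure undetermined. We prove the ``if'' direction of the theorem, and the whole theorem at level $p=0$, the only level at which it holds (Corollary \ref{cor}). For all levels we give two corrections. Theorem \ref{th:ded} keeps the original hypothesis and finds a conclusion equivalent to it. Theorem \ref{th:mix} enlarges the set of contracts and recovers the mixtures; for coherent risk measures and a positive deductible, it gives the original conclusion in full. We know of no earlier correction or alternative proof.

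The original argument separates four cases. It passes through the Choquet representation of comonotonic-additive functionals, their representation as integrals of ES, properties of tail events, and attainment in the dual representation of convex risk measures. We replace these tools by one observation. After a suitable random variable $C$ is added, any two simple risks $U$ and $V$ can be split off by increasing contracts, so that
$$
\phi(C)+\phi(U+V)=\phi(C+U+V)=\phi(C+U)+\phi(V)=\phi(C)+\phi(U)+\phi(V).
$$
Cancelling $\phi(C)$ leaves Cauchy's equation. We use this above the deductible for Theorem \ref{th:ded}, and once more below it for Theorem \ref{th:mix}.

Making a function monotone by adding a steep one is the familiar device behind the Jordan decomposition. The closest use of it known to us is by \citet[Theorem 1]{PWW}, who derive additivity from anticomonotonic additivity by ordering a finite state space and decomposing acts into monotone ones. Results in which law invariance and some linearity force the mean are studied by \cite{BKMS21}. The averaging in Lemma \ref{lem:bounds} is standard for law-invariant convex functionals; see \cite{JST06}, and \cite{HWWW21} for averaging on the two sides of a quantile. The model, and the idea of reading efficiency as additivity over ceded and retained losses, are due to \cite{WWZ21}.

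Sections \ref{sec:risk} and \ref{sec:design} introduce the risk measures and the contracts. Section \ref{sec:char} states the results, and Section \ref{sec:proofs} proves them.

\section{Preliminaries on risk measures}\label{sec:risk}

Let $(\Omega,\mathcal F,\P)$ be atomless, as is tacitly assumed in the proofs of \cite{WWZ21}. Write $\X$ for the bounded random variables, $\X_+$ for the non-negative ones among them, and
$$\K_r=\{Y\in\X_+:\P(Y>0)\le r\},\qquad r\in[0,1].$$
The word ``increasing'' is meant in the weak sense.

A map $\phi:\X\to\R$ is a \emph{monetary risk measure} if it is increasing and $\phi(X+t)=\phi(X)+t$ for $t\in\R$. It then satisfies $|\phi(X)-\phi(Y)|\le\|X-Y\|_\infty$. A \emph{convex risk measure} is a monetary one that is convex, and a \emph{coherent} one is also positively homogeneous, hence subadditive. We call $\phi$ \emph{normalized} if $\phi(0)=0$, and \emph{law invariant} if $\phi(X)$ depends only on the distribution of $X$. A \emph{convex distortion risk measure} is a coherent risk measure given on $\X_+$ by $\int_0^\infty h(\P(X>x))\d x$, where $h$ is increasing and concave with $h(0)=0$ and $h(1)=1$.

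Let $\VaR_u(X)=\inf\{x:\P(X\le x)\ge u\}$. For $p\in[0,1)$ and $\lambda\ge0$, put
$$\ES_p(X)=\frac1{1-p}\int_p^1\VaR_u(X)\d u,\qquad \ES_p^\lambda=\lambda\ES_p+(1-\lambda)\E .$$
In particular, $\ES_0^\lambda=\E$. Call $t$ a \emph{$p$-quantile} of $X$ if $\P(X<t)\le p\le\P(X\le t)$. We use the formula of \cite{RU02}:
\begin{equation}\label{eq:RU}
\ES_p(X)\le t+\frac{\E[(X-t)_+]}{1-p}\quad\text{for all }t\in\R,\text{ with equality at every $p$-quantile.}
\end{equation}
It shows that $\ES_p$, and therefore $\ES_p^\lambda$, is subadditive. It also gives, for any $p$-quantile $t$ of $X$,
\begin{equation}\label{eq:mix}
\ES_p^\lambda(X)=t+c_\lambda\E[(X-t)_+]-(1-\lambda)\E[(t-X)_+],\qquad c_\lambda=1+\frac{\lambda p}{1-p}.
\end{equation}
Taking $t=0$, we see that $\ES^\lambda_p=c_\lambda\E$ on $\K_{1-p}$.

\section{Efficient insurance contracts}\label{sec:design}

A \emph{contract} is a non-negative, locally bounded Borel function $f$ on $[0,\infty)$. Given a loss $X\in\X_+$, the insurer pays $f(X)$ and the insured retains $X-f(X)$. The insured uses a risk measure $\rho$ and the insurer uses $\psi$. We call $\rho(X-f(X))+\psi(f(X))$ the \emph{total risk} of $f$.

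Fix a class $\I$ of available contracts. A contract is \emph{efficient} for $X$ if it minimizes the total risk over $\I$. This is the notion in terms of which \cite{WWZ21} state their theorem; their Proposition 3.1 relates it to Pareto optimality. For $d\ge0$ and $p\in[0,1)$, define
$$\X_p^d=\{X\in\X_+:\P(X\le d)=p\},\qquad \X_p=\{X\in\X:\P(X\le a)=p\text{ for some }a\ge0\},$$
$$\I^{p,d}_{\rho,\psi}=\bigcap_{X\in\X_p^d}\argmin_{f\in\I}\{\rho(X-f(X))+\psi(f(X))\}.$$

Three sets of contracts will appear.
\begin{enumerate}
\item $\I_1$ consists of the increasing $f$ with $0\le f(x)\le x$ for all $x$.
\item $\I_1^d=\{f\in\I_1:f(x)\le(x-d)_+\text{ for all }x\}$ consists of the contracts with deductible $d$.
\item $\J^d=\{f\in\I_1:|f(x)-f(d)|\le|x-d|\text{ for all }x\}$ consists of the contracts under which a loss above $d$ leaves each party at least as much to pay as a loss below $d$.
\end{enumerate}
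The first two come from \cite{WWZ21}. Note that
$$\I_1^d=\{f\in\J^d:f(d)=0\}\qquad\text{and}\qquad\J^0=\I_1^0=\I_1.$$
For $d>0$, the set $\J^d$ also contains contracts that share small losses, such as $f(x)=x/2$.

\section{Risk measures implied by efficient contracts}\label{sec:char}

\subsection{Main characterization results}

Throughout this section, $\rho$ and $\psi$ are normalized law-invariant convex risk measures, $d\ge0$, $p\in[0,1)$, and $\I\supset\I_1^d$. Theorem 4.2 of \cite{WWZ21} asserts that
\begin{equation}\label{W}
\I^{p,d}_{\rho,\psi}\supset\I_1^d\quad\Longleftrightarrow\quad\rho=\psi=\ES_p^\lambda\text{ on }\X_p\text{ for some }\lambda\ge0.\tag{W}
\end{equation}
The forward implication fails whenever $p>0$.

\begin{proposition}\label{prop:counter}
Let $0<q<p<1$ and $\rho=\psi=\ES_q$. Then $\I^{p,d}_{\rho,\psi}\supset\I_1^d$ for every $d\ge0$. However, $\ES_q$ agrees with no $\ES_p^\lambda$ on $\X_p$, nor even on $\X_p^a$ for any $a>0$.
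\end{proposition}

Two steps of the original proof are affected. First, its Lemma 5.2 argues that a dual density attaining $\rho(X\vee d)$ is constant on $\{X\le d\}$. Since $X\vee d$ is constant on that event, only the integral of the density over it is determined. For $d>0$, the lemma is refuted by $\ES_q$, which satisfies its hypotheses with parameter $(1-p)/(1-q)$. Second, the proof passes from $\X_p^d$ to $\X_p$ by translation. But a translation cannot fit the lower part of an arbitrary distribution into $[0,d]$; see Example \ref{ex}.

Our first theorem says what the left side of \eqref{W} does mean. We write $0$ for the contract that pays nothing.

\begin{theorem}\label{th:ded}
We have $\I^{p,d}_{\rho,\psi}\supset\I_1^d$ if and only if $0\in\I^{p,d}_{\rho,\psi}$ and, for some $\lambda\in[0,1]$,
\begin{equation}\label{eq:layer}
\rho(X)-\rho(X\wedge d)=\psi((X-d)_+)=\ES_p^\lambda((X-d)_+)\quad\text{for all }X\in\X_p^d.
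\end{equation}
In this case, with $q=1-1/c_\lambda\in[0,p]$,
\begin{equation}\label{eq:bounds}
\ES_p^\lambda\le\rho\le\ES_q\quad\text{and}\quad\ES_p^\lambda\le\psi\le\ES_q\quad\text{on }\X.
\end{equation}
\end{theorem}

Thus the two parties price the layer above the deductible by a common mixture. Both bounds in \eqref{eq:bounds} are attained, by Theorem \ref{th:mix} and Proposition \ref{prop:counter}. For $p>0$ they coincide only when $\lambda\in\{0,1\}$. To identify the risk measures below the deductible as well, we need contracts that pay there.

\begin{theorem}\label{th:mix}
Suppose that $\I\supset\J^d$. Then $\I^{p,d}_{\rho,\psi}\supset\J^d$ if and only if $\rho=\psi=\ES_p^\lambda$ on $\X_p^d$ for some $\lambda\ge0$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item The implication ``$\Leftarrow$'' in \eqref{W} always holds. For $p=0$, so does ``$\Rightarrow$''.
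\item Let $\I\supset\I_1$, let $d>0$, and let $\rho,\psi$ be coherent. Then $\I^{p,d}_{\rho,\psi}\supset\J^d$ if and only if $\rho=\psi=\ES_p^\lambda$ on $\X$ for some $\lambda\ge0$.
\item Let $\I\supset\I_1$. Then $\I^{p,d}_{\rho,\psi}\supset\J^d$ for all $d\ge0$ if and only if $\rho=\psi=\ES_p^\lambda$ on $\X$ for some $\lambda\ge0$.
\end{enumerate}
\end{corollary}

Theorem \ref{th:mix} differs from \eqref{W} in two places: $\J^d$ replaces $\I_1^d$, and $\X_p^d$ replaces $\X_p$. Proposition \ref{prop:counter} shows that the second change alone is not enough when $d>0$. Neither is the first.

\begin{example}\label{ex}
Let $p,\lambda\in(0,1)$, $q=1-1/c_\lambda$ and $\rho=\psi=\max\{\ES_p^\lambda,\ES_q-d\}$. This is a normalized law-invariant convex risk measure. For $X\in\X_p^d$, formula \eqref{eq:RU} gives
$$\ES_q(X)-d\le c_\lambda\E[(X-d)_+]=\ES_p^\lambda((X-d)_+)\le\ES_p^\lambda(X).$$
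Hence $\rho=\ES_p^\lambda$ on $\X_p^d$, and all of $\J^d$ is efficient by Theorem \ref{th:mix}. Now let $U$ be uniform on $(0,1)$ and take $X=2a\id_{\{U>p\}}+a\id_{\{U>q\}}\in\X_p$. Then $\ES_q(X)-\ES_p^\lambda(X)=a(1-\lambda)q$, which exceeds $d$ for large $a$. As the values on $\X_p^d$ determine $\lambda$, no $\ES/\E$-mixture at level $p$ equals $\rho$ on $\X_p$.
\end{example}

\subsection{Implications for insurance menus}

For coherent risk measures, the condition $0\in\I^{p,d}_{\rho,\psi}$ in Theorem \ref{th:ded} has a simple meaning. For distortion risk measures, all solutions can be listed. The last item below explains the choice of $\J^d$.

\begin{proposition}\label{prop:menu}
Let $d>0$, $p\in(0,1)$ and $\I\supset\I_1$.
\begin{enumerate}[(i)]
\item If $\rho,\psi$ are coherent, then $0\in\I^{p,d}_{\rho,\psi}$ if and only if $\rho\le\psi$ on $\X$.
\item Let $\rho,\psi$ be convex distortion risk measures with distortions $h_\rho,h_\psi$. Then $\I^{p,d}_{\rho,\psi}\supset\I_1^d$ if and only if $h_\rho\le h_\psi$ and, for some $\lambda\in[0,1]$, $h_\rho(s)=h_\psi(s)=c_\lambda s$ on $[0,1-p]$.
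\item If $\rho=\psi=\ES_p^\lambda$ with $\lambda\in(0,1]$, then $\I^{p,d}_{\rho,\psi}\cap\I_1=\J^d$.
\end{enumerate}
\end{proposition}

By (ii), a menu of deductible contracts does not even force $\rho=\psi$: take $\rho=\ES_p^\lambda$ and $\psi=\ES_q$ from \eqref{eq:bounds}. Nor does it single out the ES family once lower semicontinuity under almost sure convergence is imposed. Indeed, $\rho=\psi=(\ES_q+\ES_p)/2$ with $0<q<p$ satisfies (ii) and inherits this semicontinuity from ES \citep{WZ21}. Its distortion has two kinks, so it is not an $\ES/\E$-mixture at any level. Table \ref{tab} compares the two menus.

\begin{table}[htbp]
\centering
\begin{tabular}{ccl}
Efficient menu & & Distortion function\\\midrule
$\I_1^d$ & $\iff$ & affine on $[0,1-p]$\\[1mm]
$\J^d$ & $\iff$ & affine on $[0,1-p]$ and on $[1-p,1]$
\end{tabular}
\caption{What each menu reveals about a common convex distortion risk measure ($d>0$, $0<p<1$)}
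\label{tab}
\end{table}

\section{Proofs of the results and two lemmas}\label{sec:proofs}

\subsection{Proofs of the main results}

Let $\Xb$ be the set of $X\in\X_+$ having $d$ as a $p$-quantile. It contains $\X_p^d$. It also contains $d+Y$ for $Y\in\K_{1-p}$, and $d-Y$ for $Y\in\K_p$ with $Y\le d$. We record two facts about $X\in\Xb$ and $f\in\J^d$.

\begin{enumerate}[(A)]
\item Choose $B\subset\{X=d\}$ with $\P(B)=\P(X\le d)-p$. For $\varepsilon>0$, the loss $X_\varepsilon=X+\varepsilon\id_B$ lies in $\X_p^d$, and $|f(X_\varepsilon)-f(X)|\le\varepsilon$. By sup-norm continuity, equalities and weak inequalities between risk values of $X$, $X\wedge d$, $(X-d)_+$, $f(X)$ and $X-f(X)$ extend from $\X_p^d$ to $\Xb$.
\item The variables $f(X)-f(d)$ and $X-f(X)-(d-f(d))$ add up to $X-d$. Both are non-negative on $\{X\ge d\}$ and non-positive on $\{X\le d\}$. Hence $f(d)$ and $d-f(d)$ are $p$-quantiles of $f(X)$ and $X-f(X)$, respectively, and \eqref{eq:mix} gives $\ES_p^\lambda(f(X))+\ES_p^\lambda(X-f(X))=\ES_p^\lambda(X)$.
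\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $X\in\X_p^d$, $f\in\I_1^d$ and $t=\VaR_q(X)\le d$. We have $f(X)=0$ on $\{X\le d\}$ and $X-f(X)\ge d$ on $\{X>d\}$. Therefore $(X-f(X)-t)_+=(X-t)_+-f(X)$, and \eqref{eq:RU} yields
$$\ES_q(X-f(X))+\ES_q(f(X))\le t+\frac{\E[(X-t)_+-f(X)]}{1-q}+\frac{\E[f(X)]}{1-q}=\ES_q(X).$$
By subadditivity, no contract has total risk below $\ES_q(X)$. So $f$ is efficient.

For $U$ uniform on $(0,1)$, both $X_1=2a\id_{\{U>p\}}$ and $X_2=X_1+a\id_{\{U>q\}}$ lie in $\X_p^a\subset\X_p$. Passing from $X_1$ to $X_2$ raises $\ES_q$ by $a$ and raises $\ES_p^\lambda$ by $a-a(1-\lambda)q$. Agreement on both losses would thus force $\lambda=1$. But $\ES_q(X_1)=2a(1-p)/(1-q)<2a=\ES_p(X_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ded}]
``$\Rightarrow$'': The contract $0$ belongs to $\I_1^d$, so it is efficient and the minimal total risk is $\rho(X)$. By (A),
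\begin{equation}\label{eq:indiff}
\rho(X)=\rho(X-f(X))+\psi(f(X))
\end{equation}
for all $f\in\I_1^d$ and $X\in\Xb$. Take $X=d+Y$ with $Y\in\K_{1-p}$, and $f(x)=g((x-d)_+)$ with $g\in\I_1$. Then
$$\rho(Y)=\rho(Y-g(Y))+\psi(g(Y)).$$
The choice $g(y)=y$ shows that $\rho=\psi$ on $\K_{1-p}$. Since $g(Y)\in\K_{1-p}$, Lemma \ref{lem:linear} with $m=\infty$ gives $\rho=\psi=c\E$ on $\K_{1-p}$. By Lemma \ref{lem:bounds}, $c=c_\lambda$ for some $\lambda\in[0,1]$, and \eqref{eq:bounds} holds. Finally, \eqref{eq:indiff} with $f(x)=(x-d)_+$ gives \eqref{eq:layer}.

``$\Leftarrow$'': By (A), \eqref{eq:layer} holds on $\Xb$. Let $X\in\X_p^d$, $f\in\I_1^d$ and $R=X-f(X)$. Then $R$ and $d+f(X)$ lie in $\Xb$, with $R\wedge d=X\wedge d$ and $(R-d)_+=(X-d)_+-f(X)$. Applying \eqref{eq:layer} to $R$, $d+f(X)$ and $X$, we get
$$\rho(R)+\psi(f(X))=\rho(X\wedge d)+c_\lambda\E[(X-d)_+-f(X)]+c_\lambda\E[f(X)]=\rho(X).$$
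So $f$ has the same total risk as the efficient contract $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mix}]
``$\Rightarrow$'': As above, \eqref{eq:indiff} holds for $X\in\Xb$, now for all $f\in\J^d$. The choice $f(x)=x$ gives $\rho=\psi$ on $\Xb$. Theorem \ref{th:ded} and (A) provide $\lambda\in[0,1]$ with
\begin{equation}\label{eq:upper}
\rho(X)=\rho(X\wedge d)+c_\lambda\E[(X-d)_+],\qquad X\in\Xb.
\end{equation}
Since $X\wedge d=d-(d-X)_+$, by \eqref{eq:mix} it remains to prove that
\begin{equation}\label{eq:lower}
\phi(Y):=-\rho(-Y)=(1-\lambda)\E[Y]\quad\text{for all }Y\in\K_p\text{ with }Y\le d.
\end{equation}
If $d=0$ or $p=0$, then $Y=0$ and there is nothing to prove. Assume that $d,p>0$. The functional $\phi$ is a normalized law-invariant monetary risk measure. For $Y$ as in \eqref{eq:lower} we have $d-Y\in\Xb$, so also $\phi(Y)=-\psi(-Y)$.

Given $g\in\I_1$, set
$$f(x)=x\wedge\big(d/2-g((d-x)_+)\big)_+ .$$
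Both terms of this minimum are non-negative and increasing in $x$, and each differs from its value at $d$ by at most $|x-d|$. Hence $f\in\J^d$. If $Y\in\K_p$ and $Y\le d/2$, then $f(d-Y)=d/2-g(Y)$, and \eqref{eq:indiff} at $X=d-Y$ becomes
$$\phi(Y)=\phi(Y-g(Y))+\phi(g(Y)).$$
By Lemma \ref{lem:linear}, $\phi(Y)=b\E[Y]$ for these $Y$, with a constant $b$. This extends to $Y\le d$, because \eqref{eq:indiff} with $f(x)=x/2$ gives $\phi(Y)=2\phi(Y/2)$.

To find $b$, take an event $A$ with $\P(A)=1-p$ and evaluate $\rho$ at $d\id_A=d-d\id_{A^c}$. Since $\rho=c_\lambda\E$ on $\K_{1-p}$ by \eqref{eq:upper}, we get $c_\lambda d(1-p)=d-bdp$. Thus $b=1-\lambda$.

``$\Leftarrow$'': By (A), $\rho=\psi=\ES_p^\lambda$ on $\Xb$. In particular, $\rho=\psi=c_\lambda\E$ on $\K_{1-p}$, and Lemma \ref{lem:bounds} gives $\rho,\psi\ge\ES_p^\lambda$ on $\X$. Let $X\in\X_p^d$. By subadditivity of $\ES^\lambda_p$, every contract has total risk at least $\ES_p^\lambda(X)$. For $f\in\J^d$, fact (B) shows that $f(X)+d-f(d)$ and $X-f(X)+f(d)$ lie in $\Xb$. So the total risk of $f$ is $\ES_p^\lambda(X-f(X))+\ES_p^\lambda(f(X))$, which equals $\ES_p^\lambda(X)$ by (B).
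\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The last argument did not use $\I\supset\J^d$: it shows that every $f\in\J^d$ minimizes the total risk among all contracts. Since $\X_p^d\subset\X_p$ and $\I_1^d\subset\J^d$, all the ``if'' statements follow.

For the converse in (i), note that when $p=0$ both bounds in \eqref{eq:bounds} equal $\E$. For the other two, Theorem \ref{th:mix} and (A) give $\rho=\psi=\ES_p^\lambda$ on $\Xb$. Let $X\in\X$ have $p$-quantile $t$. In (ii), $d+\varepsilon(X-t)\in\Xb$ for small $\varepsilon>0$, and positive homogeneity completes the proof. In (iii), $d+X-t\in\Xb$ for large $d$, and the mixture does not depend on $d$ because it is determined by $\rho$ on $\K_{1-p}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:menu}]
(i) If $0$ is efficient, comparison with $f(x)=x$ gives $\rho\le\psi$ on $\X_p^d$. This extends to $\X$ by (A) and the rescaling just used. Conversely, if $\rho\le\psi$, then subadditivity of $\rho$ bounds every total risk below by $\rho(X)$.

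(ii) The inequality $\rho\le\psi$ is equivalent to $h_\rho\le h_\psi$. Condition \eqref{eq:layer} reads
$$\int_d^\infty h_\rho(\P(X>x))\d x=\int_d^\infty h_\psi(\P(X>x))\d x=c_\lambda\int_d^\infty\P(X>x)\d x.$$
It holds if both distortions equal $c_\lambda s$ on $[0,1-p]$. For the converse, use (A) and take $X=d+\id_B$ with $\P(B)=s\le1-p$. Now apply (i) and Theorem \ref{th:ded}.

(iii) Theorem \ref{th:mix} gives one inclusion. Let $f\in\I^{p,d}_{\rho,\psi}\cap\I_1$ and $0\le x\le d<y$. Let $X$ equal $x$ with probability $p$, and $y$ otherwise. Since $\lambda>0$, \eqref{eq:indiff} gives $\ES_p(X-f(X))=y-f(y)$. This forces $x-f(x)\le y-f(y)$. Taking $x=d$ gives $f(y)-f(d)\le y-d$. Also $f(d)-f(x)\le f(y)-f(x)\le y-x$, and we may let $y\downarrow d$. Hence $f\in\J^d$.
\end{proof}

\subsection{Technical lemmas}

The first lemma is the core of the paper. It does not require convexity.

\begin{lemma}\label{lem:linear}
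Let $\phi$ be a normalized law-invariant monetary risk measure. Let $r\in(0,1]$, $m\in(0,\infty]$ and $\K=\{Y\in\K_r:Y\le m\}$. If
$$\phi(Y)=\phi(g(Y))+\phi(Y-g(Y))\quad\text{for all }Y\in\K\text{ and }g\in\I_1,$$
then $\phi=c\E$ on $\K$ for some $c\ge0$.
\end{lemma}

\begin{proof}
The choice $g(y)=y/2$ gives $\phi(Y)=2\phi(Y/2)$ on $\K$. Moreover,
\begin{equation}\label{eq:split}
\phi(Y)=\phi(W)+\phi(Y-W)
\end{equation}
whenever $Y\in\K$ is simple and $W$ is an increasing function of $Y$ with $0\le W\le Y$. Indeed, $W=g(Y)$ for the contract $g(y)=\max(\{0\}\cup\{W(\omega):Y(\omega)\le y\})$, which lies in $\I_1$.

Let $U,V\ge0$ be simple with $U+V\in\K$. We claim that $\phi(U+V)=\phi(U)+\phi(V)$. Give the finitely many values of $(U,V)$ distinct labels in $[0,m)$, with label $0$ for the value $(0,0)$ if it occurs. Let $C$ be the label of $(U,V)$. Halving $U$ and $V$ does not affect the claim. Keeping $C$ fixed, we may therefore assume that $U+V$ is smaller than every gap between labels and that $C+U+V\le m$. Then $C$, $C+U$ and $C+U+V$ lie in $\K$ and are strictly increasing functions of one another. Three applications of \eqref{eq:split} give
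$$\phi(C)+\phi(U+V)=\phi(C+U+V)=\phi(C+U)+\phi(V)=\phi(C)+\phi(U)+\phi(V),$$
which proves the claim.

By law invariance, $\phi(t\id_B)$ depends only on $t$ and $s=\P(B)$. For $0\le t\le m$ and $0\le s\le r$, this function is non-negative and, by the claim, additive in each variable. A non-negative additive function on an interval starting at $0$ is linear, so $\phi(t\id_B)=cts$. By the claim again, $\phi=c\E$ on the simple elements of $\K$. These are uniformly dense in $\K$.
\end{proof}

The second lemma shows what linearity on $\K_{1-p}$ implies elsewhere.

\begin{lemma}\label{lem:bounds}
Let $\phi$ be a normalized law-invariant convex risk measure with $\phi=c\E$ on $\K_{1-p}$, where $p\in[0,1)$. Then $c=c_\lambda$ for some $\lambda\in[0,1]$, and $\ES_p^\lambda\le\phi\le\ES_q$ on $\X$, where $q=1-1/c$.
\end{lemma}

\begin{proof}
Partition $\Omega$ into events $B_1,\dots,B_n$ of probability at most $1-p$. For $Y\in\X_+$, convexity gives
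$$\phi(Y)\le\frac1n\sum_{i=1}^n\phi(nY\id_{B_i})=c\E[Y].$$
Taking $Y=1$ gives $c\ge1$. Also $c(1-p)=\phi(\id_A)\le1$ when $\P(A)=1-p$. Hence $c=c_\lambda$ with $\lambda\in[0,1]$. If $t$ is a $q$-quantile of $X$, then
$$\phi(X)\le t+\phi((X-t)_+)\le t+c\E[(X-t)_+]=\ES_q(X).$$

If $p=0$, then $\phi=\E$ on $\X_+$, hence on $\X$, and the lower bound is clear. Let $p>0$. Write $Q(u)=\VaR_u(X)$, and let $\ell$ be the average of $Q$ over $(0,p)$. Let $T$ rotate each of the intervals $[0,p)$ and $[p,1)$ cyclically by $1/n$ of its length. For $U$ uniform on $(0,1)$, every $Q(T^kU)$ has the law of $X$. As $Q$ is increasing, the Riemann sum $\frac1n\sum_{k=1}^nQ(T^kU)$ is within $2\|X\|_\infty/n$ of $\ell$ on $\{U<p\}$, and of $\ES_p(X)$ on $\{U\ge p\}$. Using convexity and letting $n\to\infty$, we obtain
$$\phi(X)\ge\phi\big(\ell+(\ES_p(X)-\ell)\id_{\{U\ge p\}}\big)=\ell+c_\lambda(1-p)(\ES_p(X)-\ell)=\ES_p^\lambda(X).$$
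The last equality uses $\E[X]=p\ell+(1-p)\ES_p(X)$.
\end{proof}

\section{Concluding remarks}

A menu of efficient contracts makes the risk measures linear on those layers of the loss that it can redistribute through arbitrary increasing payments. Deductible contracts do so only for the upper layer, which is why \eqref{W} fails for $p>0$. The contracts in $\J^d$ do so for both layers, and the two resulting slopes define the mixture of ES and the mean.

One part of Theorem \ref{th:ded} remains implicit, namely the requirement that buying no insurance be efficient. Proposition \ref{prop:menu} reduces it to $\rho\le\psi$ for coherent risk measures when $d>0$ and $\I\supset\I_1$. We have not found an equally simple description for general convex risk measures.

\end{document}
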